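# Charney's conjecture for the 3D primitive equations, with temperature observed in an arbitrarily small region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhat, Lunasin and Titi proved that coarse temperature measurements, taken continuously and throughout the domain, recover the state of the viscous planetary geostrophic model at an exponential rate. We prove exponential recovery from finitely many temperature measurements per unit time, all taken in an arbitrarily small open set. The result holds for the planetary geostrophic model and for the full three-dimensional primitive equations at every Rossby number. There is no smallness assumption, the rate can be prescribed, and the recovery is stable under noise. The algorithm is cycled 4D-Var. The forcing must lie in an open dense set. This restriction is vacuous in the setting of Farhat, Lunasin and Titi, and we show that it cannot be dropped in general.

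## 1. Introduction

### 1.1. The model

Let $\Omega=M\times(-H,0)$, where $M\subset\mathbb R^2$ is a bounded connected smooth domain or a square. Points are written $(x,z)$. The operators $\nabla,\Delta$ are horizontal, and $D=(\nabla,\partial_z)$. For a fixed Rossby number $\varepsilon\ge0$ we consider

$$
\begin{aligned}
&\varepsilon(\partial_tu+u\cdot\nabla u+w\partial_zu)+fu^\perp+\nabla p+L_1u=0,\\
&\partial_zp+T=0,\qquad \nabla\cdot u+\partial_zw=0,\\
&\partial_tT+u\cdot\nabla T+w\partial_zT+L_2T=Q.
\end{aligned}\tag{1.1}
$$

Here $f\in C^\infty(\overline M)$, $L_1=-A_h\Delta-A_v\partial_z^2$ and $L_2=-K_h\Delta-K_v\partial_z^2$. The boundary conditions are those of [1]:

$$
\begin{aligned}
&A_v\partial_zu=\tau,\quad w=0,\quad -K_v\partial_zT=\alpha(T-T^*)&&(z=0),\\
&\partial_zu=0,\quad w=0,\quad \partial_zT=0&&(z=-H),\\
&u\cdot n=0,\quad \partial_nu\times n=0,\quad \partial_nT=0&&(x\in\partial M).
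\end{aligned}\tag{1.2}
$$

The constants $A_h,A_v,K_h,K_v,\alpha$ are positive. For $\varepsilon=0$ this is the planetary geostrophic model. For $\varepsilon>0$ these are the viscous primitive equations.

The forcing $F=(Q,\tau,T^*)$ is time independent and belongs to $\mathcal F=L^2(\Omega)\times L^2(M)^2\times L^2(M)$. We call $F\in\mathcal F$ *smooth* if $Q\in C^\infty(\overline\Omega)$ and $\tau,T^*$ are smooth in the interior of $M$.

### 1.2. Previous results

Charney's conjecture [2] says that the temperature history determines the other state variables.

- Farhat, Lunasin and Titi [1] proved exponential convergence of temperature-only nudging for $\varepsilon=0$. Their observations cover all of $\Omega$. The proof rests on the fact that for $\varepsilon=0$ the velocity is an instantaneous function of the temperature.
- Related temperature-only theorems cover convection in porous media [3] and convection at infinite or large Prandtl number [4]. Inertia is absent or small in these results, and the observations are global.
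- For the primitive equations, the theorems of Chueshov [5] and Pei [6] use velocity observations. Korn [7] studied the solvability of a variational assimilation problem.
- For two-dimensional convection with inertia, temperature-only nudging fails in the experiments of [8]. An ensemble Kalman filter succeeds in the recent experiments of [9].
- For local *velocity* observations of the 2D Navier–Stokes equations, Biswas, Bradshaw and Jolly obtain recovery up to a small nonzero error from a fixed subdomain [10]. They obtain convergence when the subdomain sweeps the whole domain [11]. Del Sarto and Priyasad [12] obtain exponential recovery from a boundary patch under conditions such as small forcing or large viscosity.

To my knowledge, no temperature-only recovery theorem was known for the primitive equations with large data. Nor was one known for the planetary geostrophic model with observations in a small fixed region.

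### 1.3. Solutions, observations and the algorithm

Write $\|\cdot\|$ and $\|\cdot\|_r$ for the norms of $L^2(\Omega)$ and $H^r(\Omega)$, and $L^\ell H^r=L^\ell(0,1;H^r(\Omega))$. For $X=(u,T)$ put

$$EX=(\varepsilon u,T),\qquad |X|^2=\varepsilon\|u\|^2+\|T\|^2 .$$

A *strong solution* on $[0,1]$ is a solution of (1.1)–(1.2) with $X\in L^\infty H^1\cap L^2H^2$ and $\partial_tEX,\nabla p\in L^2L^2$. Let $\mathcal S_R(F)$ be the set of strong solutions with forcing $F$ and

$$\|X\|_{L^\infty H^1}+\|X\|_{L^2H^2}\le R .$$

Fix a nonempty open set $\omega\subset\Omega$, and let $\|\cdot\|_\omega$ be the norm of $L^2((0,1)\times\omega)$. Let $\mathcal E$ be the Banach space with norm

$$\|\chi\|_{\mathcal E}=\|\chi\|_{C([0,1];L^2)}+\|\chi\|_{L^2H^1}+\|\partial_t\chi\|_{L^{4/3}(0,1;(H^1)')}.$$

An *observation operator of resolution $h$* is a linear map $\mathcal O:\mathcal E\to L^2((0,1)\times\omega)$ such that

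$$\|\chi-\mathcal O\chi\|_\omega\le h\|\chi\|_{\mathcal E}.\tag{1.3}$$

The interpolants in the main theorem of [1] are examples.

**Finitely many readings give any resolution.** Let $\omega$ be a cube, divided into cubes $\omega_j$ of side at most $h/2$. By Poincaré's inequality, replacing $\chi$ by its averages over these cells costs at most $\frac h2\|\chi\|_{\mathcal E}$. Now divide $[0,1]$ into short intervals. Read each cell average once in each interval, at any instant, and use that value throughout the interval. For every $\varphi\in H^1(\Omega)$,

$$|(\chi(t)-\chi(t'),\mathbf 1_{\omega_j})|\le\big(2\|\mathbf 1_{\omega_j}-\varphi\|+|t-t'|^{1/4}\|\varphi\|_1\big)\|\chi\|_{\mathcal E}.$$

Hence (1.3) holds when the intervals are short enough. In particular, one sensor visiting the cells in turn suffices.

**The algorithm.** Let $X=(u,T)$ be the unknown solution. The data on the $n$th time window are

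$$y_n=\mathcal O[T(n+\cdot)]+\xi_n,$$

where $\xi_n\in L^2((0,1)\times\omega)$ is the measurement error. Start from any $b_0\in L^2(\Omega)^3$. Given $b_n$, let $\hat X_n$ minimize

$$\mathcal J_n(Y)=|Y(0)-b_n|^2+\mu\|\mathcal OT_Y-y_n\|_\omega^2\quad\text{over }Y=(u_Y,T_Y)\in\mathcal S_R(F),\tag{1.4}$$

and set $b_{n+1}=\hat X_n(1)$. This is cycled 4D-Var [13] with an a priori bound.

### 1.4. Results

**Theorem 1.** *Let $\varepsilon\ge0$, let $\omega\subset\Omega$ be nonempty and open, and let $R,\gamma>0$. There is an open set $\mathcal G=\mathcal G(\omega,R,\gamma)\subset\mathcal F$ with the following properties.*

**(a) Recovery.** *For every $F\in\mathcal G$ there are $h_0,\mu_0,C>0$ such that the following holds. Suppose that $\mathcal O$ has resolution $h\le h_0$, that $\mu\ge\mu_0$, and that $X$ is a global strong solution with $X(n+\cdot)\in\mathcal S_R(F)$ for all $n\ge n_0$. Then minimizers of (1.4) exist. For every $b_0$ and every choice of minimizers, the errors $e_n=|b_n-X(n)|$ satisfy*

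$$e_{n+1}\le e^{-\gamma}\big(e_n+\sqrt\mu\,\|\xi_n\|_\omega\big)\qquad(n\ge n_0).\tag{1.5}$$

*Moreover, for $n\ge n_0$ the difference $Z_n=\hat X_n-X(n+\cdot)$ satisfies*

$$\sup_{[0,1]}|Z_n|+\|Z_n\|_{L^2H^1}\le C\big(e_n+\sqrt\mu\,\|\xi_n\|_\omega\big),\qquad \|Z_n(1)\|_1\le Ce_{n+1}^{1/3}.\tag{1.6}$$

**(b) Genericity.** *For every smooth $(Q,\tau,T^*)$ and every $k$, there are $q\in C_c^\infty(\omega)$ of arbitrarily small $C^k$ norm such that $(Q+q,\tau,T^*)\in\mathcal G$.*

**(c) The setting of [1].** *If $\varepsilon=0$ and $\omega=\Omega$, then $\mathcal G=\mathcal F$.*

With exact data, velocity and temperature are therefore recovered in all of $\Omega$ with $L^2$ error $O(e^{-\gamma t})$. For $\varepsilon=0$, estimate (2.3) below gives the same rate for the velocity in $H^1$, the norm used in [1].

The boundedness hypothesis on $X$ is known to hold in two classes, with $f=f_0(\beta+x_2)$:

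- **(PG)** $\varepsilon=0$, $Q\in H^1(\Omega)$, $\tau\in H_0^1(M)^2$, and $T^*\in H^2(M)$ with $\partial_nT^*=0$.
- **(PE)** $\varepsilon>0$, $M$ smooth, $Q\in L^2(\Omega)$, $\tau=0$ and $T^*=0$.

In each class, strong solutions are global, and the following holds.

> **(A)** For each $N$ there is $R_N$ such that, if $F$ has norm less than $N$ in the class, every strong solution satisfies $X(n+\cdot)\in\mathcal S_{R_N}(F)$ for all large $n$.

For (PG), the absorbing ball in $H^1$ is due to Cao and Titi [14] and is quoted in [1]. The $L^2H^2$ bound follows by testing with $L_2(T-T^*)$, using (2.1) and the elliptic estimate $\|u\|_2\le C(\|T\|_1+\|\tau\|_{H^1(M)})$. For (PE), global existence and the uniform estimates are due to Cao and Titi [15] and Ju [16]. Dividing the momentum equation and $T,p,Q$ by $\varepsilon$ reduces to their normalization. We use (A) only in the next corollary.

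**Corollary 2.** *Fix $\omega$ and $\gamma>0$. In each of the classes (PG) and (PE) there is an open dense set of forcings for which the algorithm, with suitable $R,h,\mu$, satisfies (1.5)–(1.6) for every strong solution, every first guess and all large $n$.*

The next statement is Charney's conjecture in local form. It needs no long-time bound.

**Corollary 3.** *Fix $\varepsilon\ge0$ and square-integrable $\tau,T^*$ that are smooth in $M$. For $Q$ in a dense $G_\delta$ subset of $C^\infty(\overline\Omega)$, the following holds. If the temperatures of two strong solutions agree on $(0,1)\times\omega$ for some nonempty open $\omega$, then the two solutions agree in all of $\Omega$ at time $1$.*

An exceptional set is unavoidable, whatever algorithm is used.

**Proposition 4.** *Let $\varepsilon=0$, $f=0$, $M=(0,1)^2$, $\tau=0$ and $T^*=0$. For every nonempty open interval $J\subset(-H,0)$ there is a smooth $Q$ admitting two steady solutions with different velocities whose temperatures agree outside $M\times J$.*

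**Comparison with [1].** Theorem 1 extends temperature-only exponential recovery from $\varepsilon=0$ to every $\varepsilon\ge0$, and from $\Omega$ to every open subset. It also allows discrete times and noise. In exchange, nudging is replaced by a generally nonconvex minimization, and $h_0,\mu_0$ are not explicit. Outside case (c), the theorem does not decide whether a prescribed smooth forcing belongs to $\mathcal G$.

**Idea of the proof.** Where two temperatures agree, the difference of the velocities is tangent to the isotherms. We add a small heat source that makes the isotherms too rough to have a nonzero tangent field as regular as that difference (§§3–4). The difference then vanishes locally, and Carleman estimates propagate this to all of $\Omega$ (§5). Compactness yields a contraction inequality on a whole neighbourhood of the rough forcing (§6). That neighbourhood contains smooth forcings.

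## 2. Differences of solutions

Constants may depend on the fixed parameters, including $\varepsilon$, and on $R$. Write

$$\bar g=H^{-1}\int_{-H}^0g\,dz,\qquad \tilde g=g-\bar g.$$

Velocities belong to $V=\{u\in H^1(\Omega)^2:\nabla\cdot\bar u=0,\ u\cdot n=0\text{ for }x\in\partial M\}$, and

$$w=-\int_{-H}^z\nabla\cdot u,\qquad p=p_s(t,x)-\int_{-H}^zT.$$

Put $B(u,Y)=u\cdot\nabla Y+w\partial_zY$, with $w$ determined by $u$ in this way.

For almost every $x$ we have $\|(u,w)\|_{L_z^\infty}\le C\|(u,Du)\|_{L_z^2}$. Minkowski's inequality and the two-dimensional Ladyzhenskaya inequality give $\|g\|_{L_x^4L_z^2}\le C\|g\|^{1/2}\|g\|_1^{1/2}$. Hölder's inequality in $x$ then gives the usual anisotropic estimates (cf. [14]): for $X=(u,T)$ and $Z=(U,\chi)$,

$$\|B(u,Y)\|\le C\|u\|_1^{1/2}\|u\|_2^{1/2}\|Y\|_1^{1/2}\|Y\|_2^{1/2},\tag{2.1}$$

$$|(B(u,Z),\Phi)|+|(B(U,X),\Phi)|\le C\|X\|_1^{1/2}\|X\|_2^{1/2}\|Z\|_1\|\Phi\|^{1/2}\|\Phi\|_1^{1/2}.\tag{2.2}$$

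Poincaré's inequality holds on $V$, because $V$ contains no nonzero constant. If $\varepsilon=0$, testing the difference of two momentum equations with $u-u'$ therefore gives

$$\|u-u'\|_1\le C\big(\|T-T'\|+\|\tau-\tau'\|_{L^2(M)}\big).\tag{2.3}$$

**Lemma 5.**

*(i) If $X,X'\in\mathcal S_R(F)$ and $Z=(U,\chi)=X-X'$, then*

$$\sup_{[t,1]}|Z|^2+\int_t^1\|Z\|_1^2\le C|Z(t)|^2\qquad(0\le t\le1),\tag{2.4}$$

$$\|\partial_tEZ\|_{L^{4/3}(0,1;(V\times H^1)')}+\|\chi\|_{\mathcal E}\le C|Z(0)|.\tag{2.5}$$

*The constant is independent of $F$.*

*(ii) If $F_n\to F$ in $\mathcal F$ and $X_n\in\mathcal S_R(F_n)$, then a subsequence converges to some $X\in\mathcal S_R(F)$ strongly in $L^2H^1$ and weakly in $L^2H^2$, with $\partial_tEX_n\rightharpoonup\partial_tEX$ in $L^2L^2$.*

*(iii) For $0<t_0<1$, the set $\mathcal S_R(F)$ is bounded in $C([t_0,1];H^{3/2})$.*

*Proof.* (i) The difference of the transport terms is $B(u,Z)+B(U,X')$. Test the difference equations with $Z$. The terms containing $B(u,Z)$, $f$ and $p_s-p_s'$ vanish. By (2.2),

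$$\tfrac12\tfrac d{dt}|Z|^2+c\|Z\|_1^2\le C\|\chi\|\|U\|_1+C\|X'\|_2^{1/2}|Z|^{1/2}\|Z\|_1^{3/2}.$$

Young's inequality gives $\frac d{dt}|Z|^2+c\|Z\|_1^2\le C(1+\|X'\|_2^2)|Z|^2$, and Gronwall's lemma gives (2.4). Testing with $\Phi\in V\times H^1$ instead gives

$$\|\partial_tEZ\|_{(V\times H^1)'}\le C\big(1+\|X\|_2^{1/2}+\|X'\|_2^{1/2}\big)\|Z\|_1.$$

The bracket is bounded in $L^4(0,1)$, so (2.5) follows.

(ii) By (2.1), $\partial_tT_n$ and $\varepsilon\partial_tu_n+\nabla p_{s,n}$ are bounded in $L^2L^2$. The last two summands are orthogonal, so each is bounded. The Aubin–Lions lemma gives strong convergence of a subsequence of $EX_n$ in $L^2H^1$. If $\varepsilon=0$, strong convergence of $u_n$ follows from (2.3). The transport terms then converge in $L^1$. The linear terms, boundary conditions and bounds pass to the weak limit.

(iii) The system is autonomous, so (2.4) applies to $X(\cdot+\delta)-X$ on $[0,1-\delta]$. Averaging over the starting time gives

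$$\int_{t_0}^{1-\delta}\|X(t+\delta)-X(t)\|_1^2\,dt\le\frac C{t_0}\int_0^{t_0}|X(t+\delta)-X(t)|^2\,dt\le C(t_0,F)\,\delta^2.$$

Thus $X$ is bounded in $H^1(t_0,1;H^1)\cap L^2(t_0,1;H^2)$. This space embeds in $C([t_0,1];H^{3/2})$ by the Lions–Magenes trace theorem. ∎

We next write the difference equations in a local form without pressure, using the splitting of [15]. Put

$$\mathcal P_1=\varepsilon\partial_t+L_1,\qquad \mathcal P_2=\partial_t+L_2.$$

An equation $\mathcal P_ig=G$ includes the homogeneous top and bottom conditions. These are Neumann conditions, except for $K_v\partial_zg+\alpha g=0$ at the top when $i=2$. The equation is understood weakly, with test functions in $C_c^\infty((0,1)\times M\times[-H,0])$. No lateral condition is imposed.

For a horizontal vector field $v$, we write $\mathcal P_1v\equiv G$ if

$$\nabla\cdot\bar v=0,\qquad \mathcal P_1\tilde v=\tilde G,\qquad \mathcal P_1\operatorname{curl}\bar v=\operatorname{curl}\bar G.\tag{2.6}$$

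In that case $\Delta\bar v=\nabla^\perp\operatorname{curl}\bar v$.

Let $X,X'$ be strong solutions with the same forcing, possibly equal. A *variation along $(X,X')$* is a pair $Z=(U,\chi)\in L^2H^1$ such that

$$
\begin{aligned}
\mathcal P_1U&\equiv G_1:=-fU^\perp+\int_{-H}^z\nabla\chi-\varepsilon\big(B(u,U)+B(U,u')\big),\\
\mathcal P_2\chi&=G_2:=-B(u,\chi)-B(U,T').
\end{aligned}\tag{2.7}
$$

Its vertical velocity is $W=-\int_{-H}^z\nabla\cdot U$. Every scalar multiple of $X-X'$ is a variation.

## 3. A rough heat source

Fix a smooth forcing $(Q,\tau,T^*)$, an integer $k\ge3$ and a number $a\ne0$. Choose an open box $M_0\times J$ with closure in $\omega$, and $\eta_0\in C_c^\infty(\omega)$ equal to $1$ on this box.

Choose $\theta\in W^{k+2,\infty}_{\rm loc}(\mathbb R)$ such that $\theta^{(k+2)}$ is bounded, increasing, and has a jump at every rational number. Then

$$\theta'\text{ is not of class }C^{k+1}\text{ on any interval.}\tag{3.1}$$

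Define

$$\Theta(x,z)=\eta_0(x,z)\,z\,\big(\theta(x_1)+\theta(x_2)\big),\qquad F_a=(Q+aL_2\Theta,\tau,T^*).$$

The function $L_2\Theta$ belongs to $W^{k,\infty}$ and has compact support in $\omega$. Sections 3–5 prove the following.

**Proposition 6.** *Let $X,X'$ be strong solutions with forcing $F_a$, and let $Z=(U,\chi)$ be a variation along them. If $\chi=0$ on $(0,1)\times\omega$, then $Z=0$ on $(0,1)\times\Omega$.*

We first need horizontal regularity. For $\ell\in\{2,\infty\}$ and $r\in\mathbb R$, let $\mathcal Y_\ell^r$ consist of those $g$ for which

$$\eta g\in L_t^\ell L_z^2H_x^r(\mathbb R^2)\quad\text{for all }\eta\in C_c^\infty((0,1)\times M).$$

Let $\mathcal X_\ell^r=\{g:g,Dg\in\mathcal Y_\ell^r\}$. Note that

$$v\in\mathcal X_\ell^r\quad\Longrightarrow\quad v,\ \int_{-H}^z\nabla v\ \in L_t^\ell L_z^\infty H_x^r\quad\text{locally in }(t,x).\tag{3.2}$$

**Lemma 7.** *Let $g\in\mathcal X_\ell^r$ and $G\in\mathcal Y_\ell^r$. If $\mathcal P_ig=G$, or if $\mathcal P_1g\equiv G$, then $g\in\mathcal X_\ell^{r+\delta}$ for every $0\le\delta<1$.*

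*Proof.* Suppose first that $\mathcal P_ig=G$, and write $\mathcal P_i=\kappa\partial_t+L_i$. On the slab $\mathbb R^2\times(-H,0)$, the operator $A=1+L_i$ with its boundary conditions is self-adjoint, satisfies $A\ge1$, and has form domain $H^1$. It commutes with $\Lambda=(1-\Delta)^{1/2}$, and $\Lambda^2\le CA$.

The commutator $[\mathcal P_i,\eta]$ contains at most one horizontal derivative and no other derivative. Hence $v=\Lambda^r(\eta g)$ has compact support in time and satisfies $\kappa\partial_tv+Av=G'$ with $G'\in L^\ell L^2$.

If $\kappa=0$, then $v=A^{-1}G'$. If $\kappa>0$, use Duhamel's formula and $\|A^\beta e^{-tA}\|\le Ct^{-\beta}$ with $\beta=(1+\delta)/2<1$. In both cases $A^\beta v\in L^\ell L^2$. Since $\|\Lambda^\delta v\|_{H^1}\le C\|A^\beta v\|_{L^2}$, the claim follows.

If $\mathcal P_1g\equiv G$, apply this result to $\tilde g$ with index $r$, and to $\operatorname{curl}\bar g$ with index $r-1$. Then $\Delta\bar g\in\mathcal Y_\ell^{r-1+\delta}$. Interior elliptic regularity gives $\bar g\in\mathcal X_\ell^{r+\delta}$. ∎

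**Lemma 8.** *In the setting of Proposition 6, put $T^\flat=T'-a\Theta$. Then*

$$X,X'\in\mathcal X_\infty^r\quad(r<k+1),\qquad T^\flat\in\mathcal X_\infty^r,\quad Z\in\mathcal X_2^r\quad(r<k+2).$$

*Proof.* Let

$$u_*=\frac{(z+H)^2-H^2/3}{2HA_v}\,\tau .$$

Then $\bar u_*=0$, and $u-u_*$ and $T-T^*$ satisfy the homogeneous top and bottom conditions. Up to terms smooth in $M\times[-H,0]$,

$$\mathcal P_1(u-u_*)\equiv-fu^\perp+\int_{-H}^z\nabla T-\varepsilon B(u,u),\qquad \mathcal P_2(T-T^*)=aL_2\Theta-B(u,T).$$

We use the two-dimensional product laws

$$H^{1/2}\cdot H^{1/2}\subset L^2,\qquad H^{3/4}\cdot H^{3/4}\subset H^{1/2},\qquad H^m\cdot H^r\subset H^r\quad(m>1,\ 0\le r\le m).$$

Lemma 5(iii) gives $X\in\mathcal X_\infty^{1/2}$. By (3.2), the product laws and Lemma 7, we obtain in turn

$$B(u,X)\in\mathcal Y_\infty^0,\qquad X\in\mathcal X_\infty^{3/4},\qquad B(u,X)\in\mathcal Y_\infty^{1/2},\qquad X\in\mathcal X_\infty^{5/4}.$$

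For $r>1$, $X\in\mathcal X_\infty^r$ implies $B(u,X)\in\mathcal Y_\infty^r$. Since $L_2\Theta\in\mathcal Y_\infty^k$, iteration gives $X\in\mathcal X_\infty^r$ for all $r<k+1$. The same holds for $X'$.

The rough source is absent from the equation

$$\mathcal P_2(T^\flat-T^*)=Q+K_h\Delta T^*-B(u',T').$$

Its right side is in $\mathcal Y_\infty^r$ for all $r<k+1$. One more application of Lemma 7 proves the claim for $T^\flat$.

Finally, $Z\in\mathcal X_2^0$. If $Z\in\mathcal X_2^r$ with $0\le r<k+1$, then (3.2) and the third product law give $G_1,G_2\in\mathcal Y_2^r$. Iterating Lemma 7 proves the claim for $Z$. ∎

Since $k\ge3$, we may take $r=7/2$ for $X$. Thus, locally in $(t,x)$ and up to the top and bottom,

$$X,\ \nabla X,\ \nabla^2X,\ w\in L^\infty,\qquad \partial_zX\in L_{t,x}^\infty L_z^2.\tag{3.3}$$

The same bounds hold for $X'$.

## 4. The velocity variation vanishes in the box

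**Lemma 9.** *In the setting of Proposition 6, $U=0$ and $W=0$ on $(0,1)\times M_0\times J$.*

*Proof.* On this set $\chi=0$, so the second equation in (2.7) reduces to

$$U\cdot\nabla T'+W\partial_zT'=0.\tag{4.1}$$

Substituting $T'=a\Theta+T^\flat$ gives

$$az\big(U_1\theta'(x_1)+U_2\theta'(x_2)\big)=-U\cdot\nabla T^\flat-W\partial_zT^\flat-aW\big(\theta(x_1)+\theta(x_2)\big).\tag{4.2}$$

Let $\sigma=k+\frac74$. By Lemma 8 and (3.2), for almost every $(t,z)$ the functions $U$, $W$ and $DT^\flat$ belong to $H_{\rm loc}^\sigma(M_0)$. So does $\theta(x_1)+\theta(x_2)$. This space is an algebra, so it contains the right side of (4.2).

A function in $H_{\rm loc}^\sigma(M_0)$ restricts, on almost every line $x_2=\text{const}$, to a function of $x_1$ in $H_{\rm loc}^\sigma\subset C^{k+1}$. On such a line $\theta'(x_2)$ is constant. As $az\ne0$, (4.2) shows that both $U_1$ and $U_1\theta'(x_1)$ are $C^{k+1}$ in $x_1$.

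If $U_1$ were nonzero at a point of the line, division would show that $\theta'$ is $C^{k+1}$ near that point. This contradicts (3.1). Hence $U_1=0$ almost everywhere. Exchanging $x_1$ and $x_2$ gives $U_2=0$.

Now $\partial_zW=0$ in the box, so $W=W_0(t,x)$ there, and $W_0(t,\cdot)$ is continuous for almost every $t$. Suppose that, for such a $t$, it is nonzero on an open set $O\subset M_0$. By (4.1), $\partial_zT'(t)=0$ on $O\times J$. Integrating against $\beta\in C_c^\infty(J)$ with $\int\beta=1$ gives

$$a\big(\theta(x_1)+\theta(x_2)\big)=\int_J\beta'(z)\,T^\flat(t,x,z)\,dz\in H_{\rm loc}^{\sigma+1}(O).$$

Differentiating in $x_1$ and restricting to a line again contradicts (3.1). Hence $W_0=0$. ∎

## 5. Unique continuation

### 5.1. A scalar Carleman estimate

Estimates of the following type are classical [17]. We include a proof that covers the elliptic case and our boundary conditions.

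**Lemma 10.** *Let $\mathcal P$ be $\mathcal P_1$, $\mathcal P_2$, or $L_1$ with Neumann conditions. Let $K\subset(0,1)\times M\times[-H,0]$ be compact, and let $\psi$ be smooth with $D\psi\ne0$ on $K$. Assume that either $K$ does not meet the top and bottom, or $\psi$ is independent of $z$.*

*Fix a sufficiently large $\lambda$ and put $\phi=e^{\lambda\psi}-1$. Then, for all large $s$ and all $g\in L^2H^1$ supported in $K$ with $\mathcal Pg\in L^2$,*

$$\int e^{2s\phi}\big(s|g|^2+s|Dg|^2+s^{-1}|\nabla^2g|^2\big)\le C\int e^{2s\phi}|\mathcal Pg|^2 .$$

*Proof.* In this proof norms and inner products are over space and time. By mollifying in $(t,x)$ and slightly enlarging $K$, we may assume that $g$ is smooth in $(t,x)$ with values in $H_z^2$. After rescaling $x$ and $z$, we have $\mathcal P=\kappa\partial_t-\Delta_3$, where $\kappa\ge0$ and $\Delta_3=\Delta+\partial_z^2$.

Put $v=e^{s\phi}g$. It satisfies the same boundary conditions as $g$, and

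$$e^{s\phi}\mathcal Pg+\kappa s\phi_tv=Sv+Nv,$$

where

$$Sv=-\Delta_3v-s^2|D\phi|^2v,\qquad Nv=\kappa v_t+2sD\phi\cdot Dv+s(\Delta_3\phi)v.$$

Let $\varpi=e^{\lambda\psi}$. For $s\ge1$, integration by parts gives

$$(Sv,Nv)\ge2s\int D^2\phi(Dv,Dv)+2s^3\int D^2\phi(D\phi,D\phi)\,v^2-Cs^2\|v\|^2,$$

$$(Sv,\varpi v)\ge\int\varpi\big(|Dv|^2-s^2|D\phi|^2v^2\big)-C\|v\|^2.$$

Boundary terms can arise only when $\psi$ is independent of $z$. In that case $N$ is a skew-symmetric operator in $(t,x)$ alone, so $(\partial_z^2v,Nv)=0$. The Robin term omitted from the second inequality is nonnegative.

Let $m=\sup_K|D^2\psi|$, and choose $\lambda$ with $\lambda|D\psi|^2\ge2m+2$ on $K$. Since $D^2\phi=\lambda\varpi(D^2\psi+\lambda D\psi\otimes D\psi)$,

$$D^2\phi(Dv,Dv)\ge-m\lambda\varpi|Dv|^2,\qquad D^2\phi(D\phi,D\phi)\ge(m+2)\lambda\varpi|D\phi|^2.$$

Therefore

$$(Sv,Nv)+2(m+1)\lambda s\,(Sv,\varpi v)\ge c\big(s\|Dv\|^2+s^3\|v\|^2\big)-Cs^2\|v\|^2.$$

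The left side is at most $\frac12\|Sv+Nv\|^2-\frac14\|Sv\|^2+Cs^2\|v\|^2$. For large $s$ we conclude that

$$\|Sv\|^2+s\|Dv\|^2+s^3\|v\|^2\le C\|e^{s\phi}\mathcal Pg\|^2.$$

Finally, $(\Delta v,\partial_z^2v)\ge0$, so $\|\nabla^2v\|=\|\Delta v\|\le\|\Delta_3v\|\le\|Sv\|+Cs^2\|v\|$. Returning to $g$ proves the lemma. ∎

We apply the lemma twice, in the same way. In both applications $K$ is a part of $\{\psi\ge-d\}$ for some $d>0$, and $g$ vanishes just across the rest of the boundary of $K$, apart from the top and bottom. Put

$$K_+=K\cap\{\psi\ge0\},\qquad \|g\|_+^2=\int_{K_+}e^{2s\phi}|g|^2,\qquad \mathcal N(s)=\|Z\|_+^2+\|DZ\|_+^2.$$

Apply Lemma 10 to $\mathbf 1_K\,\eta(\psi)g$, where $\eta$ is smooth, $\eta=0$ below $-d$, and $\eta=1$ above $-d/2$. The weight is at most $1$ on $K\setminus K_+$. Provided $g,Dg,\mathcal Pg\in L^2(K)$, we get

$$[g]:=s\|g\|_+^2+s\|Dg\|_+^2+s^{-1}\|\nabla^2g\|_+^2\le C\|\mathcal Pg\|_+^2+C.\tag{5.1}$$

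Lemma 8 supplies this integrability in every use below. In the rest of this section, constants may depend on $X,X',Z$ but not on $s$.

The weight is at least $1$ on $K_+$, so $\mathcal N(0)\le\mathcal N(s)$. Letting $s\to\infty$ shows that

$$s\,\mathcal N(s)\le C\mathcal N(s)+C\ \text{ for all large }s\quad\Longrightarrow\quad Z=0\text{ on }K_+.\tag{5.2}$$

### 5.2. Vertical propagation

Fix $z_0\in J$. By (2.6), the distribution $\mathcal P_1U-G_1$ is independent of $z$. By Lemma 9, it equals $-\int_{-H}^{z_0}\nabla\chi$ in the box. Thus, in the whole column over $M_0$,

$$\mathcal P_1U=-fU^\perp+\int_{z_0}^z\nabla\chi-\varepsilon\big(B(u,U)+B(U,u')\big),\qquad W=-\int_{z_0}^z\nabla\cdot U.\tag{5.3}$$

Both nonlocal terms are now Volterra integrals starting at $z_0$. We control them with a monotone weight, as in the method of Bukhgeim and Klibanov [18].

Given $(t_0,x_0)\in(0,1)\times M_0$ and $z_1\in(z_0,0)$, set $d=|z_1|/2$ and

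$$\psi=z_1-z-\nu\big(|x-x_0|^2+|t-t_0|^2\big),\qquad K=\{\psi\ge-d,\ z\ge z_0\}.$$

For large $\nu$, the set $K$ is compact in $(0,1)\times M_0\times(-H,0)$. Also, $Z$ vanishes near its face $z=z_0$.

If $(t,x,z)\in K_+$, the vertical segment from $z_0$ to $z$ lies in $K_+$, and $\phi$ decreases along it. Hence

$$e^{2s\phi(t,x,z)}\Big(|W|^2+\Big|\int_{z_0}^z\nabla\chi\Big|^2\Big)\le C\int_{\{z':(t,x,z')\in K_+\}}e^{2s\phi}|\nabla Z|^2\,dz'.$$

The right side is independent of $z$. The bound on $\partial_zX'$ in (3.3) therefore gives $\|W\partial_zX'\|_+^2\le C\mathcal N(s)$. All other coefficients in (5.3) and $G_2$ are bounded, so

$$\|\mathcal P_1U\|_+^2+\|\mathcal P_2\chi\|_+^2\le C\mathcal N(s).$$

By (5.1) and (5.2), $Z=0$ on $K_+$. This set contains a neighbourhood of $(t_0,x_0,z)$ whenever $z_0<z<z_1$. The reflected argument applies below $z_0$. We conclude that

$$Z=0\quad\text{on }(0,1)\times M_0\times(-H,0).\tag{5.4}$$

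### 5.3. Horizontal propagation

Suppose that $Z=0$ for all $t,z$ when $|x-x_0|<r$. Let $r'>r$ be such that the closed disc of radius $r'$ about $x_0$ lies in $M$. Given $t_0\in(0,1)$, set

$$\psi=r'^2-|x-x_0|^2-\nu|t-t_0|^2,\qquad K=\{\psi\ge-d,\ |x-x_0|\ge r,\ -H\le z\le0\}.$$

For small $d$ and large $\nu$, Lemma 10 applies. Both the weight and $K_+$ are now invariant in $z$. By (3.3), $\|G_1\|_+^2+\|G_2\|_+^2\le C\mathcal N(s)$. Hence

$$[\tilde U]+[\chi]\le C(\mathcal N(s)+1).\tag{5.5}$$

It remains to estimate $\bar U$. Let $\zeta=\operatorname{curl}\bar U$. Since $w$ and $W$ vanish at the top and bottom,

$$\overline{B(u,U)+B(U,u')}=\bar u\cdot\nabla\bar U+\bar U\cdot\nabla\bar u'+\sum_{j=1}^2\partial_j\,\overline{u_j\tilde U+\tilde U_ju'}.$$

The curl of the first term is $\bar u\cdot\nabla\zeta$ plus terms of first order in $\bar U$. The term $\int_{-H}^z\nabla\chi$ in $G_1$ has zero curl. Using (3.3) and then (5.5), we obtain

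$$\|\operatorname{curl}\bar G_1\|_+^2\le C\big(\|\nabla\zeta\|_+^2+\mathcal N(s)+\|\nabla^2\tilde U\|_+^2\big)\le C\|\nabla\zeta\|_+^2+Cs(\mathcal N(s)+1).$$

Apply (5.1) to $\mathcal P_1\zeta=\operatorname{curl}\bar G_1$. Its left side contains $s\|\nabla\zeta\|_+^2$, so for large $s$,

$$\|\nabla\zeta\|_+^2\le C(\mathcal N(s)+1).$$

Now apply (5.1) to $L_1\bar U=-A_h\nabla^\perp\zeta$. This gives $[\bar U]\le C(\mathcal N(s)+1)$. Together with (5.5) and (5.2), it shows that $Z=0$ on $K_+$. Since $t_0$ was arbitrary, $Z=0$ for $|x-x_0|<r'$.

Let $O$ be the largest open subset of $M$ over which $Z$ vanishes for all $t$ and $z$. It is nonempty by (5.4). We have shown that it contains every open disc in $M$ centred at one of its points. Hence it is relatively closed, and $O=M$ by connectedness. This proves Proposition 6. ∎

## 6. Proof of Theorem 1 and the corollaries

Put $\rho=e^{-\gamma}/6$. Consider the forcings $F$ for which there is $C_*>0$ such that

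$$|Z(1)|\le\rho|Z(0)|+C_*\|\chi\|_\omega\tag{6.1}$$

for every difference $Z=(U,\chi)$ of two elements of $\mathcal S_R(F)$. Define $\mathcal G$ to be the interior of this set in $\mathcal F$.

The next lemma is a compactness–uniqueness argument of the kind used in control theory.

**Lemma 11.** *Suppose that, along any two strong solutions with forcing $F$, every variation with $\chi=0$ on $(0,1)\times\omega$ satisfies $EZ=0$. Then $F\in\mathcal G$.*

*Proof.* Otherwise there are $F_n\to F$ and $X_n,X_n'\in\mathcal S_R(F_n)$ whose difference violates (6.1) with $C_*=n$. By (2.4), $|X_n(0)-X_n'(0)|\ne0$. Put

$$Z_n=(U_n,\chi_n)=\frac{X_n-X_n'}{|X_n(0)-X_n'(0)|}.$$

Then $\rho+n\|\chi_n\|_\omega<|Z_n(1)|\le C$.

By Lemma 5 and the Aubin–Lions lemma, we can pass to a subsequence such that:

- $X_n\to X$ and $X_n'\to X'$ strongly in $L^2H^1$, with $X,X'\in\mathcal S_R(F)$;
- $Z_n\rightharpoonup Z$ weakly in $L^2H^1$;
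- $EZ_n\to EZ$ strongly in $L^2L^2$.

Each product in $B(u_n,Z_n)+B(U_n,X_n')$ has one factor converging strongly and one converging weakly in $L^2L^2$. Hence (2.7) passes to the limit, and $Z$ is a variation along $(X,X')$.

Since $\|\chi_n\|_\omega\to0$, the hypothesis gives $EZ=0$. Integrating (2.4) in $t$, we obtain

$$\rho^2<|Z_n(1)|^2\le C\int_0^1|Z_n(t)|^2\,dt\longrightarrow0,$$

a contradiction. ∎

**Proof of Theorem 1(c).** If $\varepsilon=0$ and $\omega=\Omega$, the hypothesis of Lemma 11 holds for every $F$, because $EZ=(0,\chi)$. ∎

**Proof of Theorem 1(b).** We may assume $k\ge3$. By Proposition 6 and Lemma 11, $F_a\in\mathcal G$ for every $a\ne0$. Let $q$ be a mollification of $aL_2\Theta$. If the mollification radius is small, then $q\in C_c^\infty(\omega)$, and $(Q+q,\tau,T^*)\in\mathcal G$ because $\mathcal G$ is open in $\mathcal F$. Moreover,

$$\|q\|_{C^k}\le|a|\,\|L_2\Theta\|_{W^{k,\infty}},$$

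which is arbitrarily small with $a$. ∎

**Proof of Theorem 1(a).** Minimizers exist by Lemma 5(ii) and weak lower semicontinuity. Indeed, $Y\mapsto EY(0)$ and $Y\mapsto\mathcal OT_Y$ are bounded linear functions of $EY\in L^2H^2\cap H^1(0,1;L^2)$.

We compare the minimizer with the true solution, as in moving-horizon estimation [19]. Fix $n\ge n_0$ and put

$$d_n=e_n+\sqrt\mu\,\|\xi_n\|_\omega,\qquad Z=(U,\chi)=\hat X_n-X(n+\cdot).$$

The true solution is admissible in (1.4), so $\mathcal J_n(\hat X_n)\le d_n^2$. The triangle inequality gives

$$|Z(0)|+\sqrt\mu\,\|\mathcal O\chi\|_\omega\le(1+\sqrt2)\,d_n\le3d_n.\tag{6.2}$$

By (1.3) and (2.5), there is a constant $C_1$ such that $\|\chi\|_\omega\le\|\mathcal O\chi\|_\omega+C_1h|Z(0)|$. Set

$$h_0=\frac{\rho}{C_*C_1},\qquad \mu_0=\Big(\frac{C_*}{2\rho}\Big)^2.$$

For $h\le h_0$ and $\mu\ge\mu_0$, inequalities (6.1) and (6.2) give

$$e_{n+1}=|Z(1)|\le2\rho\big(|Z(0)|+\sqrt\mu\,\|\mathcal O\chi\|_\omega\big)\le6\rho\,d_n=e^{-\gamma}d_n.$$

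This is (1.5). The first estimate in (1.6) follows from (2.4) and (6.2).

For the second, note that $\|Z(1)\|\le C|Z(1)|$, using (2.3) when $\varepsilon=0$. By Lemma 5(iii) and interpolation,

$$\|Z(1)\|_1\le C\|Z(1)\|^{1/3}\|Z(1)\|_{3/2}^{2/3}\le Ce_{n+1}^{1/3}.\qquad∎$$

**Remark.** Exact minimization is not required. If $\mathcal J_n(\hat X_n)\le\min\mathcal J_n+\delta_n^2$ with $\delta_n\ge0$, the same proof applies with $d_n+\delta_n$ in place of $d_n$.

**Proof of Corollary 2.** In the given class, with its own norm, take the set

$$\bigcup_{N\ge1}\{F:\|F\|<N,\ F\in\mathcal G(\omega,R_N,\gamma)\}.$$

It is open. Smooth forcings are dense in the class; for $T^*$ in (PG), use finite sums of Neumann eigenfunctions. The set is therefore dense by Theorem 1(b). Now apply (A) and Theorem 1(a). ∎

**Proof of Corollary 3.** For each cube $\omega'\subset\Omega$ with rational vertices and all positive integers $R,\gamma$, the set

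$$\{Q\in C^\infty(\overline\Omega):(Q,\tau,T^*)\in\mathcal G(\omega',R,\gamma)\}$$

is open and dense. By Baire's theorem, the intersection of these sets is a dense $G_\delta$.

Let $Q$ belong to it, and consider two solutions as in the statement. Choose $\omega'\subset\omega$ and $R$ large enough for both solutions. Then (6.1) gives $|Z(1)|\le e^{-\gamma}|Z(0)|$ for every $\gamma$. Hence $|Z(1)|=0$, and so $Z(1)=0$, using (2.3) when $\varepsilon=0$. ∎

## 7. Proof of Proposition 4

Choose $g\in C_c^\infty(J)$ with $g\ge0$ and $g\not\equiv0$. Let $m(z)$ solve

$$(A_h\pi^2-A_v\partial_z^2)\,m''=\pi^2g,\qquad m=m''=0\quad\text{at }z=-H,0.$$

The maximum principle gives $m''>0$, and hence $m<0$, in $(-H,0)$. Put

$$\chi=g\cos\pi x_1,\qquad U=(-\pi^{-1}m'\sin\pi x_1,\,0),\qquad W=m\cos\pi x_1,$$

$$P=-\pi^{-2}\big(A_h\pi^2m'-A_vm'''\big)\cos\pi x_1.$$

Direct differentiation gives

$$L_1U+\nabla P=0,\qquad \partial_zP+\chi=0,\qquad \nabla\cdot U+\partial_zW=0.$$

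The homogeneous conditions (1.2) also hold.

Define $T_0(z)$ by $T_0(0)=0$ and

$$T_0'=-\frac{K_h\pi^2g-K_vg''}{m}\in C_c^\infty(J).$$

Then $T_0$ satisfies the temperature boundary conditions, and $L_2\chi+WT_0'=0$. Consequently, both

$$(u,w,T,p)=\Big(\pm U,\ \pm W,\ T_0\pm\chi,\ \pm P-\int_{-H}^zT_0\Big)$$

are steady solutions with the same smooth heat source

$$Q=U\cdot\nabla\chi+W\partial_z\chi-K_vT_0''.$$

Their velocities differ, and their temperatures agree outside $M\times J$. ∎
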